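\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathcal S^{p-1}}
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\OP}{O_{\rm P}}
\newenvironment{pf}[1]{\par\medskip\noindent{\sc Proof of #1.}}{\hfill$\square$\par\medskip}

\title{On the maximin power of axial tests of uniformity\\ against arbitrary distributions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power of axial tests of uniformity on the unit sphere of $\R^p$ is usually computed under a model for the alternative. We determine the best power that $n$ observations can guarantee without a model, that is, against all distributions whose second moment matrix has an eigenvalue of at least $(1+\omega\sqrt{p/n})/p$. If $p\to\infty$ and $p=o(n)$, this power converges to one for $\omega\ge1$, and to the power envelope of the Gaussian spiked model for $\omega<1$. Thus the Watson distributions are least favourable among all distributions on the sphere. No symmetry, density, moment condition or independence between coordinates is assumed. The result extends to any fixed number of bipolar and girdle spikes. The optimal test is explicit and rests on a matrix recursion whose drift involves the sampled distribution only through its second moments. We also find the maximin power for fixed $p$, and for $p/n\to\infty$, where it is of Poisson type. For $p$ proportional to $n$, the Gaussian formula holds under a Lindeberg condition and fails without it.
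\end{abstract}

\noindent{\it MSC subject classifications:} Primary 62H11, 62G10; secondary 62C20, 60B20.

\noindent{\it Keywords:} Axial data, directional statistics, high-dimensional statistics, least favourable distributions, spiked models, tests of uniformity.

\section{Introduction}

In directional statistics, observations are points of the unit sphere $\Sp$ of $\R^p$. They are called \emph{axial} when $x$ and $-x$ cannot be told apart; see \cite{MJ}. The first question about such a sample $X_1,\dots,X_n$ is whether it is uniformly distributed. The classical answers use the eigenvalues of $S_n:=n^{-1}\sum_iX_iX_i'$: the test of \cite{Bin} uses their dispersion, and the tests of \cite{AS} use the extreme ones.

For fixed $p$, \cite{CPV20} computed the local powers of these tests under rotationally symmetric alternatives, such as the Watson distributions. They asked how to improve on the Bingham test when the axis is unspecified, and they left the high-dimensional case open. \cite{CPV22} then obtained the non-null behavior of the Bingham test as $p\to\infty$, and the detection rate in the Watson model for $p=o(n)$. \cite{JP} found this rate for $p\gg n$, as well as a nonparametric rate in terms of the law of $X_1'X_2$. They point out that no likelihood expansion is available for the Watson model with unspecified axis; see also \cite{Pham}.

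Sharper results exist for Gaussian vectors with covariance matrix proportional to $I+h\theta\theta'$, when $p$ is proportional to $n$. The largest sample eigenvalue separates from the others when $h$ exceeds $\sqrt{p/n}$ \citep{BBP,BS}. Below this threshold, \cite{OMH13,OMH14} derived the power envelope. \cite{Dob} optimized over linear spectral statistics for linear transforms of vectors with independent entries. These exact results depend on the model. For a general distribution on the sphere, the spectrum of $S_n$ need not even follow the Marchenko--Pastur law.

This leaves open how much power can be guaranteed if one only knows that $\E[XX']$ departs from isotropy by a given amount. Our main result answers this question. If $p\to\infty$ and $p=o(n)$, then
\begin{equation}\label{intro}
\sup_{\phi}\ \inf_{P}\ \E_P[\phi]\ \longrightarrow\
\begin{cases}
\Phi\Big(\sqrt{-\frac12\log(1-\omega^2)-\frac12\omega^2}-z_\alpha\Big)&\text{if }0<\omega<1,\\[1mm]
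1&\text{if }\omega\ge1.
\end{cases}
\end{equation}
The supremum is over all tests of level $\alpha$, and the infimum is over \emph{all} probability measures $P$ on $\Sp$ with $\lambda_{\max}(p\,\E_P[XX'])\ge1+\omega\sqrt{p/n}$. Here $\Phi$ is the standard normal distribution function and $z_\alpha:=\Phi^{-1}(1-\alpha)$. The right-hand side is the formula that \cite{OMH13} found for Gaussian data. What is new is that one test guarantees this power whatever the sampled distribution may be. Asymptotically, dropping the model costs nothing.

The test processes the observations one at a time, through a matrix recursion that is linear in $X_iX_i'$. Its drift is therefore known under every distribution. The other properties needed for the power calculation are checked on the data. If a check fails, the test rejects, which can only increase its power.

Several earlier ideas enter the construction. Rank-one updates of a resolvent with a moving argument come from the barrier method of \cite{BSS}, applied to sample covariance matrices by \cite{SV} and \cite{CT}. Martingales along characteristics appear in \cite{vSW}. \cite{KV} use statistics that are linear in each $X_iX_i'$ to estimate spectral moments without bias. Our upper bound on the power uses a second moment argument in the manner of \cite{Jan} and \cite{BM}.

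The paper is organized as follows. Section~\ref{sec:alt} describes the alternatives, and Section~\ref{sec:fixed} solves the problem for fixed $p$. Section~\ref{sec:univ} introduces the high-dimensional test and bounds its power at every distribution. Section~\ref{sec:maximin} proves its optimality, which gives \eqref{intro} and a multi-spiked version. Section~\ref{sec:large} shows that the condition $p=o(n)$ is sharp and solves the case $p/n\to\infty$. Section~\ref{sec:final} lists what remains open. Proofs are collected in an appendix.

\section{Nonparametric axial alternatives}\label{sec:alt}

Let $X_1,\dots,X_n$ be independent with distribution $P$ on $\Sp$, where $p=p_n\ge2$, and let $P_0$ be the uniform distribution. The level $\alpha\in(0,1)$ is fixed. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. Anisotropy is measured by the symmetric, trace-zero matrix
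\[
\Omega(P):=\frac1r\big(p\,\E_P[XX']-I\big),\qquad r:=\sqrt{p/n}.
\]

Fix a vector $\omega=(\omega_1,\dots,\omega_k)$ of non-zero numbers. Let $\mathcal P_n(\omega)$ be the set of all probability measures $P$ on $\Sp$ such that $\Omega(P)$ has $k$ orthonormal eigenvectors whose eigenvalues $w_1,\dots,w_k$ satisfy $w_j/\omega_j\ge1$. Nothing else is required of $P$. For $k=1$, this is the \emph{bipolar} class $\{\lambda_{\max}(\Omega)\ge\omega\}$ if $\omega>0$ and the \emph{girdle} class $\{\lambda_{\min}(\Omega)\le\omega\}$ if $\omega<0$. The maximin power is
\[
\beta_n(\omega):=\sup_{\phi:\ \E_{P_0}[\phi]\le\alpha}\ \inf_{P\in\mathcal P_n(\omega)}\E_P[\phi].
\]
A test whose size tends to $\alpha$ can be given exact level $\alpha$ by multiplying it by a factor tending to one. We call it \emph{asymptotically maximin} if its smallest power over $\mathcal P_n(\omega)$ is $\beta_n(\omega)+o(1)$. Our tests depend on the $X_iX_i'$ only and our least favourable distributions are antipodally symmetric, so restricting to axial distributions would change nothing.

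Two parametric families will serve as benchmarks. For $\Theta=(\theta_1,\dots,\theta_k)$ with orthonormal columns and $h_1,\dots,h_k>-1$, let $P^B_{h,\Theta}$ and $P^G_{h,\Theta}$ have densities proportional to
\begin{equation}\label{dens}
\exp\{pq(x)/2\}\quad\text{and}\quad\{1-q(x)\}^{-p/2},\qquad\text{where } q(x):=\sum_{j=1}^k\frac{h_j}{1+h_j}(x'\theta_j)^2 .
\end{equation}
The first is a Bingham distribution, and a Watson distribution if $k=1$. The second is the angular Gaussian distribution, that is, the law of $Z/\|Z\|$ for $Z\sim\mathcal N(0,I+\sum_jh_j\theta_j\theta_j')$.

Finally, define the statistic and the event
\[
U_n:=\binom n2^{-1}\sum_{i<j}p^2(X_i'X_j)^4,\qquad
\mathcal E_n:=\Big\{U_n>\frac{3p}{p+2}+\frac1{\sqrt n}\Big\}.
\]
The null probability of $\mathcal E_n$ tends to zero. If $p=o(n)$, rejecting on $\mathcal E_n$ disposes of the distributions whose fourth moments are far from the uniform ones (Lemma~\ref{lemU}).

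\section{The low-dimensional case}\label{sec:fixed}

Let $p$ be fixed and $k=1$. Under uniformity, $\sqrt n(pS_n-I)$ converges weakly to a centered Gaussian matrix $Z$. Its law is non-degenerate on the symmetric matrices with trace zero and is invariant under orthogonal conjugation. Put
\[
g_\omega(M):=\int\exp(\tau\,\theta'M\theta)\,dP_0(\theta),\qquad \tau:=\frac{\omega\sqrt p\,(p+2)}{2(p-1)},
\]
and let $c_\alpha$ be the upper $\alpha$-quantile of $g_\omega(Z)$.

\begin{Theor}\label{thfixed}
Fix $p\ge2$ and $\omega\ne0$. Let $\Omega_*:=\omega(p\theta\theta'-I)/(p-1)$, where $\theta$ is any unit vector. Then
\[
\beta_n(\omega)\to\Pb\big[g_\omega(Z+\sqrt p\,\Omega_*)>c_\alpha\big].
\]
The test that rejects when $g_\omega(\sqrt n(pS_n-I))>c_\alpha$ or when $\mathcal E_n$ occurs is asymptotically maximin.
\end{Theor}

After monotone rescaling, the statistic tends to the Bingham statistic as $\omega\to0$ and to the Anderson--Stephens statistics as $\omega\to\pm\infty$. The classical tests are thus the limiting members of a family of optimal ones. The proof rests on the central limit theorem for $S_n$, which is not available when $p$ is only assumed to be $o(n)$.

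\section{The high-dimensional case: a universal power bound}\label{sec:univ}

In this section, $p\to\infty$ and $r\to r_0\in[0,\infty)$. Let $\psi(s):=-\log(1-s)-s$ for $s<1$ and $\psi(s):=\infty$ for $s\ge1$. This function vanishes at zero and increases as $s$ moves away from zero. Fix $a=(a_1,\dots,a_k)$ with $0<|a_l|<1$ and $1+a_lr_0>0$, and define $\sigma_a>0$ by
\begin{equation}\label{sigma}
\sigma_a^2:=\frac12\sum_{j,l=1}^k\psi(a_ja_l)=\sum_{m\ge2}\frac1{2m}\Big(\sum_{l=1}^ka_l^m\Big)^2 .
\end{equation}
Put $\varepsilon:=1/\sqrt{np}$ and $Y_i:=\sqrt r\,X_i$. For each $l$, start from $A_{l,0}:=I$ and compute, for $i=1,\dots,n$,
\begin{equation}\label{rec}
B_{l,i}:=\big(A_{l,i-1}^{-1}+a_l\varepsilon I\big)^{-1},\qquad
A_{l,i}:=B_{l,i}+a_l\,B_{l,i}Y_iY_i'B_{l,i}.
\end{equation}
Each observation is scored against the matrices built from its predecessors:
\[
\xi_i:=\frac1{2\sigma_a}\sum_{l=1}^ka_l\big(Y_i'A_{l,i-1}Y_i-\varepsilon\tr A_{l,i-1}\big).
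\]
Fix $K$ so large that $(1/K,K)$ contains $1+a_lr_0$ and $(1\pm a_l)^2/(1+a_lr_0)$ for all $l$. We say that there is an \emph{alarm} if one of the following happens:
\begin{itemize}
\item[(A1)] some $A_{l,i}$ has an eigenvalue outside $[1/K,K]$, in which case the computation stops;
\item[(A2)] $|\sum_{i=1}^n\xi_i^2-1|>p^{-1/4}$;
\item[(A3)] $\mathcal E_n$ occurs.
\end{itemize}
Let $T_n:=\infty$ if there is an alarm and $T_n:=\sum_{i=1}^n\xi_i$ otherwise. The test $\phi_a$ rejects when $T_n>z_\alpha$. It is rotation invariant and takes $O(np^3+n^2p)$ operations.

Its power is governed by
\[
D_a(P):=\frac1{2\sigma_a}\sum_{l=1}^k\tr\psi\big(a_l\Omega(P)\big)\in[0,\infty],
\]
which equals $-(2\sigma_a)^{-1}\sum_l\log\det(I-a_l\Omega(P))$ when it is finite. To include the case $r_0>0$, we use the following Lindeberg condition on a sequence $(P_n)$:
\begin{equation}\label{L}
n\sup_{M=M',\ \|M\|\le1}P_n\Big[\,\Big|X'MX-\frac{\tr M}p\Big|>\delta\sqrt{n/p}\,\Big]\to0\quad\text{for every }\delta>0.\tag{L}
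\end{equation}
The absolute value is at most $2$. Hence \emph{every} sequence satisfies \eqref{L} when $p=o(n)$.

\begin{Theor}\label{thuniv}
Let $p\to\infty$ and $r\to r_0\in[0,\infty)$, and let $a$ be as above.

(i) Under uniformity, the probability of an alarm tends to zero and $T_n$ is asymptotically standard normal.

(ii) Under any sequence $(P_n)$ satisfying \eqref{L}, and for any $z\in\R$,
\[
\liminf_{n\to\infty}\big\{\Pb[T_n>z]-\Phi(D_a(P_n)-z)\big\}\ge0 .
\]
In particular, if $p=o(n)$, then
\[
\liminf_{n\to\infty}\ \inf_P\big\{\E_P[\phi_a]-\Phi(D_a(P)-z_\alpha)\big\}\ge0,
\]
where the infimum is over all probability measures on $\Sp$.
\end{Theor}

Since $D_a\ge0$, the test is asymptotically unbiased against all alternatives when $p=o(n)$.

The theorem has a simple explanation. Under any $P$, we have $\E[Y_iY_i']=\varepsilon I+\Omega/n$. The first step in \eqref{rec} cancels the isotropic term. In the time scale $t=i/n$, the drift of the recursion is then the Riccati equation $\dot A=aA\Omega A$, with solution $(I-at\Omega)^{-1}$. The drift of the score is proportional to $a\tr(\Omega A)$, whose integral is $-\log\det(I-a\Omega)$. The alarms control the noise around this drift. Random matrix estimates are needed only under the null hypothesis, where $A_{l,i}$ is close to a multiple of a resolvent of $\sum_{j\le i}Y_jY_j'$.

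\section{The high-dimensional case: maximin tests}\label{sec:maximin}

The bound of Theorem~\ref{thuniv} cannot be improved, because $T_n$ carries all the information in the Bingham model with unspecified axes.

\begin{Theor}\label{thLAN}
Let $p\to\infty$ with $p=o(n)$. Let $0<|\omega_j|<1$ and $h_j=r\omega_j$ for $j=1,\dots,k$. Let $L_n$ be the likelihood ratio of a sample from $P^B_{h,\Theta}$ with respect to a uniform sample, averaged over a uniformly distributed $\Theta$. Then, under uniformity,
\[
\log L_n=\sigma_\omega T_n-\tfrac12\sigma_\omega^2+\oP(1),
\]
where $T_n$ is computed with $a=\omega$.
\end{Theor}

For $k=1$, this is a likelihood expansion for the Watson model with unspecified axis. Together, the last two theorems give our main result.

\begin{Theor}\label{thmain}
Let $p\to\infty$ with $p=o(n)$, and fix non-zero $\omega_1,\dots,\omega_k$.

(i) If $\max_j|\omega_j|<1$, then $\beta_n(\omega)\to\Phi(\sigma_\omega-z_\alpha)$, and $\phi_\omega$ is asymptotically maximin.

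(ii) If $\max_j|\omega_j|\ge1$, then $\beta_n(\omega)\to1$.
\end{Theor}

For $k=1$, the least favourable alternatives are the Watson distributions with concentration $\kappa_n\sim\omega p^{3/2}/(2\sqrt n)$, which is the rate found by \cite{CPV22}. The Bingham test accounts for the term $m=2$ of \eqref{sigma} only, and its limiting power under these alternatives is $\Phi(\omega^2/2-z_\alpha)$. For $\omega=1$ and $\alpha=5\%$, this is about $13\%$. By Theorem~\ref{thmain}, a power tending to one can be guaranteed at the same separation against all distributions.

The theorem also applies to Euclidean data with no atom at the origin. Consider testing spherical symmetry against all distributions whose spatial sign $Z/\|Z\|$ has its law in $\mathcal P_n(\omega)$. The test $\phi_\omega$ applies to the signs, and the proof of Theorem~\ref{thLAN} gives the same expansion for fully observed Gaussian vectors. The maximin power therefore has the same limit, even among tests that use the radii.

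\section{Dimensions of the order of the sample size or larger}\label{sec:large}

We now take $k=1$ and $\omega>0$. If $p/n\to\gamma\in(0,\infty)$, then \eqref{L} is a real restriction. By H\"older's inequality and concentration of measure on the sphere, it holds whenever $dP_n/dP_0$ has norm $e^{o(p)}$ in $L^s(P_0)$ for some fixed $s>1$.

\begin{Theor}\label{thprop}
Let $p/n\to\gamma\in(0,\infty)$ and $\omega>0$.

(i) If $\omega<1$, then $\phi_\omega$ has lower limiting power at least $\Phi(\sigma_\omega-z_\alpha)$ along every sequence $P_n\in\mathcal P_n(\omega)$ satisfying \eqref{L}. No sequence of level-$\alpha$ tests guarantees a larger value. If $\omega>1$, then $\phi_a$ is consistent along all such sequences for any $a\in(1/\omega,1)$.

(ii) Without \eqref{L}, $\limsup\beta_n(\omega)\le1-(1-\alpha)(1+\mu)e^{-\mu}$, where $\mu:=\omega/\sqrt\gamma$.
\end{Theor}

Part (ii) shows that \eqref{intro} fails for every $\gamma>0$: no finite $\omega$ gives consistency against all distributions. The reason is that a spike can be produced by an atom that is sampled only a bounded number of times. In still higher dimensions, this is the only obstruction. Let
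\[
V_n:=\det\big((X_i'X_j)_{i,j\le n}\big)\Big/\prod_{i=1}^{n-1}\Big(1-\frac ip\Big).
\]

\begin{Theor}\label{thpoisson}
Let $p/n\to\infty$ and $\omega_n=\mu\sqrt{p/n}$, with $\mu>0$ fixed. Then
\[
\beta_n(\omega_n)\to1-(1-\alpha)(1+\mu)e^{-\mu}.
\]
The test that rejects when $V_n<1-\sqrt{n/p}$, and otherwise rejects with probability $\alpha$, is asymptotically maximin.
\end{Theor}

\section{Final comments and perspectives for future research}\label{sec:final}

For $p=o(n)$, the powers computed in the Watson model are exact guarantees over all distributions with the same anisotropy. For $p\gg n$, the least favourable distributions are instead contaminations of the uniform distribution by one axis. Theorems~\ref{thfixed}, \ref{thmain} and \ref{thpoisson} thus give the bipolar maximin power, without assumptions, whenever $p/n$ tends to zero or to infinity.

We have not found its limit when $p/n\to\gamma\in(0,\infty)$ and \eqref{L} is dropped. There the Gaussian and Poisson mechanisms compete. Nor have we treated the two-sided class $\{\|\Omega\|\ge\omega\}$. Finally, the results are asymptotic. The alarm thresholds were chosen to keep the proofs short, and their tuning in finite samples has not been studied. Since the null hypothesis is simple, the size can always be calibrated by simulation.

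\appendix

\section{Proof of Theorem~\ref{thfixed}}

We first record the properties of $U_n$. Let $m(P):=\E_P[U_n]$, $m_0:=m(P_0)=3p/(p+2)$ and $M_4(P):=\E_P[X^{\otimes4}]$.

\begin{Lem}\label{lemU}
(i) $m(P)-m_0=p^2\|M_4(P)-M_4(P_0)\|_F^2$. (ii) Under uniformity, $\Pb[\mathcal E_n]\to0$. (iii) If $p=o(n)$ and $\liminf\{m(P_n)-m_0\}>0$, then $\Pb[\mathcal E_n]\to1$ under $P_n$.
\end{Lem}

\begin{pf}{Lemma~\ref{lemU}}
(i) We have $m(P)=p^2\|M_4(P)\|_F^2$, and $p^2\langle x^{\otimes4},M_4(P_0)\rangle=m_0$ for every unit vector $x$. Expand the square.

(ii) Under uniformity the terms of $U_n$ are pairwise independent and have bounded second moments. Hence $\Var[U_n]=O(n^{-2})$.

(iii) Write $m=m(P_n)\ge1$. The kernel $u(x,y):=p^2(x'y)^4$ lies in $[0,p^2]$. Its projection $u_1(x):=\E[u(x,X)]=p^2\langle x^{\otimes4},M_4(P_n)\rangle$ lies in $[0,p\sqrt m]$. Both have mean $m$, so
\[
\Var[U_n]\le\frac4n\E[u_1^2]+\frac4{n^2}\E[u^2]\le4r^2m^{3/2}+4r^4m .
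\]
Thus $U_n/m\to1$ in probability. Since $m_0\le3$, the claim follows.
\end{pf}

\begin{pf}{Theorem~\ref{thfixed}}
Denote the stated limit by $b(\omega)$; it is continuous in $\omega$. Among symmetric trace-zero matrices, the set $\mathcal C:=\{g_\omega\le c_\alpha\}$ is convex, compact and invariant under conjugation.

Let $P_n\in\mathcal P_n(\omega)$, and argue along subsequences. By Lemma~\ref{lemU}, the power tends to one unless $M_4(P_n)\to M_4(P_0)$. In the latter case, the central limit theorem shows that $\sqrt n(pS_n-I)-\sqrt p\,\Omega(P_n)$ converges weakly to $Z$. If $\|\Omega(P_n)\|\to\infty$, the power again tends to one. If $\Omega(P_n)\to\Omega$, the upper limit of the acceptance probability is at most $f(\Omega):=\Pb[Z+\sqrt p\,\Omega\in\mathcal C]$.

We now argue as in \cite{Mud}. The function $f$ is invariant, and it is log-concave by Pr\'ekopa's theorem. Let $\theta$ be a unit eigenvector of $\Omega$ whose eigenvalue $w$ satisfies $w/\omega\ge1$. Averaging the conjugates of $\Omega$ over the stabilizer of $\theta$ gives $(w/\omega)\Omega_*$. Averaging them over the whole orthogonal group gives $0$. So $\Omega_*$ is in the convex hull of the orbit of $\Omega$, and $f(\Omega)\le f(\Omega_*)=1-b(\omega)$. The size of the test tends to $\alpha$ by Lemma~\ref{lemU}(ii).

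Conversely, consider the Watson distribution with density proportional to $\exp\{\tau p(x'\theta)^2/\sqrt n\}$. A first-order expansion shows that its matrix $\Omega$ tends to $\Omega_*$. The likelihood ratio of the sample, averaged over $\theta$, is proportional to $g_\omega(\sqrt n(pS_n-I))$. By the Neyman--Pearson lemma and the central limit theorem above, the best average power tends to $b(\omega)$. If $\omega$ is replaced by $(1+\delta)\omega$ with $\delta>0$, these distributions belong to $\mathcal P_n(\omega)$ for large $n$. Hence $\limsup\beta_n(\omega)\le b((1+\delta)\omega)$. Let $\delta\to0$.
\end{pf}

\section{Proof of Theorem~\ref{thuniv}}

Throughout, $p\to\infty$ and $r$ is bounded. The letter $C$ denotes constants that do not depend on $n$. We use repeatedly that
\[
p\varepsilon=r,\qquad r\varepsilon=\frac1n,\qquad n\varepsilon^2=\frac1p,\qquad \|Y_i\|^2=r,\qquad \E[Y_iY_i']=\varepsilon I+\frac\Omega n .
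\]
Three lemmas are needed.

\begin{Lem}\label{lemedge}
Let $W_i:=\sum_{j\le i}Y_jY_j'$ and $t=i/n$. Under uniformity, and uniformly in $i\le n$, the eigenvalues of $W_i$ are within $\oP(1)$ of the interval $[(\sqrt t-r)_+^2/r,\ (\sqrt t+r)^2/r]$.
\end{Lem}

\begin{pf}{Lemma~\ref{lemedge}}
Let $[e_-(t),e_+(t)]$ be the stated interval shifted by $-t/r$. Both endpoints are $2$-Lipschitz functions of $\sqrt t$. The matrices $\bar W_i:=W_i-(t/r)I$ form a martingale.

Fix $N\le n$, and realize $X_1,\dots,X_N$ as the normalized rows of an $N\times p$ standard Gaussian matrix $G$. Then $W_N=\E[\varepsilon G'G\mid X_1,\dots,X_N]$. With probability at least $1-2e^{-u^2/2}$, the square roots of the eigenvalues of $G'G$ lie in $[\sqrt N-\sqrt p-u,\sqrt N+\sqrt p+u]$ \citep[Theorem II.13]{DS}. Jensen's inequality therefore gives
\[
\E\big(\lambda_{\max}(\bar W_N)-e_+(N/n)\big)_++\E\big(e_-(N/n)-\lambda_{\min}(\bar W_N)\big)_+\le C\varepsilon(\sqrt n+\sqrt p)\le C/\sqrt p .
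\]
The processes $\lambda_{\max}(\bar W_i)$ and $-\lambda_{\min}(\bar W_i)$ are submartingales. By Doob's inequality, the spectra of all $\bar W_i$ with $i\le N$ are within $\oP(1)$ of $[e_-(N/n),e_+(N/n)]$. Applying this to $N=\lceil jn/J\rceil$, $j=1,\dots,J$, proves the claim up to an error $2/\sqrt J$. Let $J\to\infty$.
\end{pf}

The next lemma is a central limit theorem in which the variance is checked rather than assumed.

\begin{Lem}\label{lemclt}
Let $(\zeta_{ni})_{i\le n}$ be a uniformly bounded martingale difference array with $\max_i|\zeta_{ni}|=\oP(1)$, and let $\eta_n\to0$. Then, for every $x\in\R$,
\[
\limsup_{n\to\infty}\Pb\Big[\sum_i\zeta_{ni}\le x,\ \Big|\sum_i\zeta_{ni}^2-1\Big|\le\eta_n\Big]\le\Phi(x).
\]
\end{Lem}

\begin{pf}{Lemma~\ref{lemclt}}
Extend row $n$ by $2n$ independent symmetric variables with values $\pm n^{-1/2}$, and let $M_j$ denote the partial sums. Let $N_1$ be the first time at which the sum of squares reaches $1-\eta_n$, and $N_2$ the first time at which it exceeds $1+\eta_n$. The array stopped at $N_1$ is bounded, has negligible increments, and its sum of squares tends to one in probability. So $M_{N_1}$ is asymptotically standard normal \citep[Theorem 2.3]{McL}. By Doob's inequality,
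\[
\E\max_{N_1\le j\le N_2}(M_j-M_{N_1})^2\le4\big(2\eta_n+\E\max_i\zeta_{ni}^2\big)\to0 .
\]
On the event in the statement, $N_1\le n<N_2$, and the result follows.
\end{pf}

Define $\chi(P):=p\,\sup\{\Var_P[X'MX]:\|M\|_F\le1\}$. Then $\Var_P[Y'MY]\le\chi(P)\|M\|_F^2/n$ for every matrix $M$. It is enough to take the supremum over symmetric matrices.

\begin{Lem}\label{lemchi}
(i) For every $P$, we have $\chi(P)\le1+r\|\Omega(P)\|$ and $\chi(P)\le2/p+\sqrt{m(P)-m_0}$.

(ii) If $r_0>0$, $\|\Omega(P_n)\|$ is bounded and \eqref{L} holds, then $\chi(P_n)\to0$.
\end{Lem}

\begin{pf}{Lemma~\ref{lemchi}}
(i) The first bound follows from $(X'MX)^2\le X'M^2X$. For the second, we may assume that $\tr M=0$, because $\|X\|=1$. Then
\[
\E[(X'MX)^2]=\langle M_4(P),M\otimes M\rangle\le\frac2{p(p+2)}+\|M_4(P)-M_4(P_0)\|_F,
\]
and Lemma~\ref{lemU}(i) applies.

(ii) For an orthogonal projection $\Pi$ of rank $j\ge1$, let $R_\Pi:=X'\Pi X-j/p$. Then $|R_\Pi|\le1$ and $\E|R_\Pi|\le Cj/p$. For any other projection $\tilde\Pi$ and any $\delta>0$,
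\[
p\,\E|R_\Pi R_{\tilde\Pi}|\le C\delta j+p\,\Pb[|R_{\tilde\Pi}|>\delta].
\]
By \eqref{L} and symmetry, there is $\delta_n\to0$ such that $p\,\E|R_\Pi R_{\tilde\Pi}|\le\delta_n\min(\tr\Pi,\tr\tilde\Pi)$ for all projections. A positive semidefinite $M$ equals $\int_0^\infty\Pi_s\,ds$, where $\Pi_s$ is its spectral projection on $(s,\infty)$. Hence
\[
p\,\Var[X'MX]\le\delta_n\iint\tr\Pi_{\max(s,u)}\,ds\,du=\delta_n\|M\|_F^2 .
\]
For a general symmetric $M$, treat the positive and negative parts separately.
\end{pf}

We now fix some conventions. Let $\mathcal F_i$ be generated by $X_1,\dots,X_i$. Let $\nu$ be the first $i\le n$ at which (A1) occurs or $\sum_{j\le i}\xi_j^2>2$, and let $\nu:=n$ if there is no such $i$. Then $\{i\le\nu\}\in\mathcal F_{i-1}$, and $\nu=n$ when there is no alarm. \emph{All estimates below are uniform over $i\le\nu$, and all martingales are stopped at $\nu$.} Matrix remainders are in operator norm unless stated otherwise. When only one recursion is involved, we drop the index $l$ and write $a$ for $a_l$.

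For large $n$ and $i\le\nu$, the matrix $B_i$ is $\mathcal F_{i-1}$-measurable, its spectrum lies in $[1/(2K),2K]$, and
\begin{equation}\label{AB}
A_{i-1}=B_i(I-a\varepsilon B_i)^{-1}=B_i+a\varepsilon B_i^2+O(\varepsilon^2).
\end{equation}
Thus $A_i-A_{i-1}=aB_i(Y_iY_i'-\varepsilon I)B_i+O(\varepsilon^2)$. Under any distribution, summation gives
\begin{equation}\label{dec}
A_i=I+\frac an\sum_{j\le i}B_j\Omega B_j+N_i+O(1/p),\qquad
N_i:=a\sum_{j\le i}B_j\big(Y_jY_j'-\E[Y_jY_j']\big)B_j,
\end{equation}
and $(N_i)$ is a martingale.

\begin{pf}{Theorem~\ref{thuniv}(i)}
Let $Q_i(M):=Y_i'MY_i-\varepsilon\tr M$. Under uniformity this variable is centered, and for symmetric $M,\tilde M$,
\begin{equation}\label{mom}
\E[Q_i(M)Q_i(\tilde M)]=\frac{2p\varepsilon^2}{p+2}\Big(\tr(M\tilde M)-\frac{\tr M\,\tr\tilde M}p\Big),\qquad
\E[Q_i(M)^4]\le C\varepsilon^4\|M\|_F^4 .
\end{equation}
Both follow from the moments of Gaussian quadratic forms, since the length and direction of a standard Gaussian vector are independent. In particular, if $\|M\|\le C$, the second and fourth moments of $Q_i(M)$ are $O(n^{-1})$ and $O(n^{-2})$. Taking traces in \eqref{dec}, where now $\Omega=0$, and using Doob's inequality and \eqref{AB}, we get
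\begin{equation}\label{trace}
\tr A_i=p+\OP(1),\qquad \tr B_i=p+\OP(1).
\end{equation}

\emph{Step 1: the spectrum of $A_i$.} Let $\zeta_j:=Q_j(B_j)$. Then $Y_j'B_jY_j=r+\zeta_j+\OP(r/p)$ and $\sum_{j\le\nu}\zeta_j^4=\OP(1/n)$. In particular $1+aY_j'B_jY_j=1+ar+\oP(1)$ stays away from zero with probability tending to one. On that event, the Sherman--Morrison formula gives
\[
A_i^{-1}=(1+a\varepsilon i)I-\sum_{j\le i}\frac{a\,Y_jY_j'}{1+aY_j'B_jY_j}.
\]
We compare this with $R_i:=(1+at/r)I-aW_i/(1+ar)$, where $t=i/n$. For any $\delta>0$, we have $|\zeta_j|\le\delta r+\zeta_j^4/(\delta r)^3$. Since $\|Y_jY_j'\|=r$,
\[
\|A_i^{-1}-R_i\|\le C\{\delta+\OP(1/p)\}\,r\|W_n\|+C\delta^{-3}r^{-2}\sum_{j\le\nu}\zeta_j^4 .
\]
Here $r\|W_n\|=\OP(1)$ by Lemma~\ref{lemedge}, and the last term is $\OP(1/p)$. As $\delta$ is arbitrary, $A_i^{-1}=R_i+\oP(1)$.

The affine map $w\mapsto1+at/r-aw/(1+ar)$ sends $(\sqrt t\pm r)^2/r$ to $(1\mp a\sqrt t)^2/(1+ar)$. If $t\le r^2$, it sends $0$ to a number between $1$ and $1+ar$. By Lemma~\ref{lemedge} and the choice of $K$, the spectra of all $A_i$ with $i\le\nu$ lie in $(1/K,K)$ with probability tending to one.

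\emph{Step 2: the sum of squares.} Consider two of the recursions, possibly equal, with parameters $a$ and $\tilde a$. Put $s_i:=\tr(A_i\tilde A_i)/p$. By \eqref{rec} and \eqref{AB},
\[
p(s_i-s_{i-1})=Q_i\big(aB_i\tilde B_iB_i+\tilde a\tilde B_iB_i\tilde B_i\big)+a\tilde a\,(Y_i'B_i\tilde B_iY_i)^2+O(1/n).
\]
Moreover $Y_i'B_i\tilde B_iY_i=rs_{i-1}+Q_i(B_i\tilde B_i)+O(1/n)$, and $s_{i-1}$ is bounded. Expand the square and sum over $i$. The terms linear in $Q_i$ form martingales with bounded variance, and $\sum_iQ_i(B_i\tilde B_i)^2=\OP(1)$. Since $r^2/p=1/n$,
\[
s_i=1+\frac{a\tilde a}n\sum_{j\le i}s_{j-1}^2+\OP(1/p).
\]
Gronwall's inequality yields $s_i=(1-a\tilde a\,i/n)^{-1}+\OP(1/p)$. By \eqref{mom} and \eqref{trace},
\[
\sum_{i\le\nu}\E[\xi_i^2\mid\mathcal F_{i-1}]
=\frac1{2\sigma_a^2}\sum_{j,l}a_ja_l\int_0^{\nu/n}\Big(\frac1{1-a_ja_lt}-1\Big)dt+\OP(1/p).
\]
Since $\E[\xi_i^4\mid\mathcal F_{i-1}]=O(n^{-2})$ for $i\le\nu$, it follows that $\max_{i\le\nu}|\xi_i|=\oP(1)$ and
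\[
\sum_{i\le\nu}\xi_i^2=\frac1{2\sigma_a^2}\sum_{j,l}\psi(a_ja_l\nu/n)+\OP(p^{-1/2}).
\]
By the series in \eqref{sigma}, the leading term is at most one, with equality when $\nu=n$.

Hence, with probability tending to one, neither stopping condition holds at time $\nu$. Then $\nu=n$ and neither (A1) nor (A2) occurs. Lemma~\ref{lemU}(ii) excludes (A3). Asymptotic normality follows from the martingale central limit theorem.
\end{pf}

\begin{pf}{Theorem~\ref{thuniv}(ii)}
It suffices to find, in any subsequence, a further subsequence along which the claim holds. Write $\Omega=\Omega(P_n)$ and $\chi_n=\chi(P_n)$. We may assume that $D_a(P_n)\to D\in[0,\infty]$, and that $\|\Omega\|_F$ either diverges or is bounded.

Put $F_{l,i}:=a_l\tr(\Omega A_{l,i})$. Then
\[
d_i:=\E[\xi_i\mid\mathcal F_{i-1}]=\frac1{2\sigma_an}\sum_lF_{l,i-1}.
\]
Let $\Xi_n:=\sum_{i\le\nu}(\xi_i-d_i)$. If there is no alarm, $T_n=\Xi_n+\sum_id_i$. Since $|\xi_i|\le Cr$ for $i\le\nu$, the definition of $\nu$ gives $\E[\Xi_n^2]\le\E\sum_{i\le\nu}\xi_i^2\le C$. By \eqref{dec}, Doob's inequality and $\tr\Omega=0$,
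\begin{equation}\label{F}
F_i=\frac{a^2}n\sum_{j\le i}\tr\{(\Omega B_j)^2\}+\OP\big((\chi_n^{1/2}+p^{-1/2})\|\Omega\|_F\big).
\end{equation}
Each term $\tr\{(\Omega B_j)^2\}=\|B_j^{1/2}\Omega B_j^{1/2}\|_F^2$ lies between $(2K)^{-2}\|\Omega\|_F^2$ and $(2K)^2\|\Omega\|_F^2$.

\emph{Step 1: reductions.} Suppose that $\|\Omega\|_F\to\infty$. By Lemma~\ref{lemchi}(i), $\chi_n=O(\|\Omega\|_F)$, so the remainder in \eqref{F} is $\oP(\|\Omega\|_F^2)$. On $\{\nu=n\}$, therefore, $\sum_id_i\ge(c-\oP(1))\|\Omega\|_F^2$ for some $c>0$. As $\Xi_n=\OP(1)$, we get $\Pb[T_n>z]\to1$.

From now on, $\|\Omega\|_F$ is bounded. We may also assume that $\chi_n\to0$. If $r_0>0$, this is Lemma~\ref{lemchi}(ii). If $r_0=0$, pass to a subsequence along which $m(P_n)-m_0$ has a limit in $[0,\infty]$. If the limit is positive, (A3) occurs with probability tending to one by Lemma~\ref{lemU}(iii), and we are done. If it is zero, Lemma~\ref{lemchi}(i) gives $\chi_n\to0$.

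The remainder in \eqref{F} is now $\oP(1)$. In particular,
\begin{equation}\label{Fb}
F_i=\OP(1)\qquad\text{and}\qquad F_i\ge-\oP(1).
\end{equation}

\emph{Step 2: the Riccati equation.} Fix one recursion. Along a subsequence, $\lambda_{\max}(a\Omega)\to s\ge0$. Choose $t_0\in[0,1]$ with $st_0<1$. In Steps 2 and 3 we restrict to $i\le nt_0$. For $t\le t_0$, let
\[
\Gamma_t:=\Omega(I-at\Omega)^{-1}.
\]
These matrices commute with $\Omega$, have bounded Frobenius norms, and satisfy $\dot\Gamma_t=a\Gamma_t^2$. We claim that
\begin{equation}\label{ric}
\Delta_i:=\Omega A_i\Omega-\Omega\Gamma_{i/n}\quad\text{satisfies}\quad\|\Delta_i\|_F=\oP(1).
\end{equation}

Let $(w_j,u_j)$ be the eigenvalues and orthonormal eigenvectors of $\Omega$. By Doob's inequality and the definition of $\chi_n$,
\[
\E\max_{i\le\nu}\|\Omega N_i\Omega\|_F^2\le4\sum_{j,m}w_j^2w_m^2\,\E[(u_j'N_\nu u_m)^2]\le C\chi_n\|\Omega\|_F^4\to0 .
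\]
Write $\Gamma=\Gamma_{(j-1)/n}$. With remainders in Frobenius norm, $\Omega B_j\Omega=\Delta_{j-1}+\Omega\Gamma+O(\varepsilon)$. Using this twice,
\[
\Omega B_j\Omega B_j\Omega=\Omega B_j\Delta_{j-1}+\Delta_{j-1}\Gamma+\Omega\Gamma^2+O(\varepsilon).
\]
Also $\Omega\Gamma_{i/n}=\Omega^2+(a/n)\sum_{j\le i}\Omega\Gamma_{(j-1)/n}^2+O(1/n)$. Multiplying \eqref{dec} by $\Omega$ on both sides, we obtain
\[
\|\Delta_i\|_F\le\frac Cn\sum_{j\le i}\|\Delta_{j-1}\|_F+\oP(1).
\]
Gronwall's inequality proves \eqref{ric}.

\emph{Step 3: the drift.} Write $B=B_i$, $t=i/n$ and $\Gamma=\Gamma_t$. By \eqref{ric}, we may replace $\Omega B\Omega$ by $\Omega\Gamma$ inside a trace, at a cost $\oP(1)$, whenever the remaining factor has bounded Frobenius norm. Doing so three times gives
\begin{align}
\tr\{(\Omega B)^3\}&=\tr(\Gamma\,\Omega B\Omega\,B)+\oP(1)=\tr(\Gamma^2\Omega B)+\oP(1)\nonumber\\
&=\tr\{\Omega(I-at\Omega)^{-2}\,\Omega B\Omega\}+\oP(1)=\tr(\Gamma^3)+\oP(1).\label{cube}
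\end{align}
This substitution is not allowed in $G_i:=\tr\{(\Omega A_i)^2\}$, which we bound through its increments. By \eqref{rec} and \eqref{AB}, with $H_i:=B_i\Omega B_i\Omega B_i$,
\[
G_i-G_{i-1}=2a\big(Y_i'H_iY_i-\varepsilon\tr H_i\big)+a^2(Y_i'B_i\Omega B_iY_i)^2+O(\varepsilon^2).
\]
The second term is non-negative. The first has conditional mean $(2a/n)\tr\{(\Omega B_i)^3\}$ and conditional variance $O(\chi_n/n)$. By \eqref{cube},
\[
G_i\ge\tr(\Omega^2)+2a\int_0^{t}\tr(\Gamma_u^3)\,du-\oP(1)=\tr(\Gamma_t^2)-\oP(1).
\]
Since $\tr\{(\Omega B_j)^2\}=G_{j-1}+O(\varepsilon)$ and $\tr\Gamma_0=0$, equation \eqref{F} gives
\[
F_i\ge a^2\int_0^t\tr(\Gamma_u^2)\,du-\oP(1)=a\tr\Gamma_t-\oP(1).
\]
We use this for $i\le nt_0$ and \eqref{Fb} for larger $i$. On $\{\nu=n\}$,
\begin{equation}\label{drift}
\frac1n\sum_{i\le n}F_{i-1}\ge a\int_0^{t_0}\tr\Gamma_t\,dt-\oP(1)=\tr\psi(at_0\Omega)-\oP(1).
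\end{equation}
If $s<1$ for every recursion, take $t_0=1$ in each. If $s\ge1$ for one of them, the right-hand side of \eqref{drift} is at least $\psi(st_0)-\oP(1)$. This is arbitrarily large for $t_0$ close to $1/s$, and the other recursions are covered by \eqref{Fb}. In both cases,
\begin{equation}\label{drift2}
\Pb\Big[\nu=n,\ \sum_id_i<D'\Big]\to0\qquad\text{for every real }D'<D .
\end{equation}

\emph{Step 4: the noise.} By \eqref{L} and a union bound, $\max_{i\le\nu}|\xi_i|=\oP(1)$. By \eqref{Fb}, $\sum_{i\le\nu}d_i^2=\OP(1/n)$. So Lemma~\ref{lemclt} applies to $\zeta_{ni}:=(\xi_i-d_i)\mathbb I[i\le\nu]$. In the absence of an alarm, $|\sum_i\zeta_{ni}^2-1|\le2p^{-1/4}$, except on an event of vanishing probability. With \eqref{drift2}, this gives
\[
\limsup\Pb[T_n\le z]\le\limsup\Pb\Big[\Xi_n\le z-D',\ \Big|\sum_i\zeta_{ni}^2-1\Big|\le2p^{-1/4}\Big]\le\Phi(z-D').
\]
Let $D'\uparrow D$. The uniform statement for $p=o(n)$ follows by choosing $P_n$ within $1/n$ of the infimum.
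\end{pf}

\section{Proofs of Theorems~\ref{thLAN} to~\ref{thpoisson}}

We first show that the two families in \eqref{dens} are interchangeable.

\begin{Lem}\label{lemBG}
Let $p\to\infty$ with $r$ bounded. Let $h_j=O(r)$, with $1+h_j$ bounded away from zero. Then samples of size $n$ from $P^B_{h,\Theta}$ and $P^G_{h,\Theta}$ are at total variation distance $o(1)$. Under both distributions, $\theta_j$ is an eigenvector of $\Omega$ with eigenvalue $h_j/r+o(1)$.
\end{Lem}

\begin{pf}{Lemma~\ref{lemBG}}
Both laws are invariant under the reflection along $\theta_j$, so $\theta_j$ is an eigenvector. Let $U$ be uniform, $u_j:=\theta_j'U$ and $\Sigma:=I+\sum_jh_j\theta_j\theta_j'$. Then $X:=\Sigma^{1/2}U/\|\Sigma^{1/2}U\|$ has law $P^G$, and
\[
(\theta_j'X)^2=\frac{(1+h_j)u_j^2}{1+\sum_lh_lu_l^2}.
\]
Hence $p\,\E[(\theta_j'X)^2]=1+h_j+O(r/p)$ and $\E[(\theta_j'X)^8]=O(p^{-4})$.

The density of $P^B$ with respect to $P^G$ is proportional to $e^{-\ell}$, where $\ell:=p\,\psi(q)/2$ satisfies $0\le\ell\le Cpq^2$. Under $P^G$, we get $\E[\ell^2]=O(r^4/p^2)=O(n^{-2})$. The chi-square divergence of $P^B$ from $P^G$ is therefore $O(n^{-2})$, and that between the samples is $O(n^{-1})$. By the Cauchy--Schwarz inequality, $p\,\E[(\theta_j'X)^2]$ differs by $O(1/n)=o(r)$ between the two laws.
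\end{pf}

\begin{pf}{Theorem~\ref{thLAN}}
Write $\sigma=\sigma_\omega$ and $w:=\sum_j\omega_j$. Let $\Omega_\Theta:=\sum_j\omega_j\theta_j\theta_j'-(w/p)I$ and $c:=1/(1+rw/p)$. The matrix $I+cr\Omega_\Theta$ is proportional to $I+\sum_jh_j\theta_j\theta_j'$. Let $\tilde L_n$ be the likelihood ratio of a sample from $\mathcal N(0,I+cr\Omega_\Theta)$ with respect to a standard normal sample, averaged over $\Theta$. Let $X_1,\dots,X_n$ be the directions of the observations, and let $\E_0$ denote expectation for the standard normal sample.

With $\tilde\Theta$ an independent copy of $\Theta$, a Gaussian integral gives
\[
\E_0[\tilde L_n^2]=\E\big[\det(I-c^2r^2\Omega_\Theta\Omega_{\tilde\Theta})^{-n/2}\big].
\]
Let $\rho:=\Theta'\tilde\Theta$. Then $\tr(\Omega_\Theta\Omega_{\tilde\Theta})=\sum_{j,l}\omega_j\omega_l\rho_{jl}^2-w^2/p$ and $\|\Omega_\Theta\Omega_{\tilde\Theta}\|_F\le C(\|\rho\|_F+1/p)$. Since $-\log\det(I-M)\le\tr M+\|M\|_F^2$ for $\|M\|\le1/2$, and since $r\to0$, the integrand is at most
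\[
\exp\Big\{\frac p2\sum_{j,l}\big(\omega_j\omega_l+o(1)\big)\rho_{jl}^2-\frac{w^2}2+o(1)\Big\},
\]
with deterministic $o(1)$ terms. The matrix $\rho$ is a $k\times k$ block of a Haar orthogonal matrix. Its density is proportional to $\det(I-\rho'\rho)^{(p-2k-1)/2}$ on $\{\|\rho\|<1\}$ \citep[Chapter 7]{Eat}. So the density of $\sqrt p\,\rho$ at $x$ converges to the standard normal density and is bounded by $C\exp\{-(1-o(1))\|x\|_F^2/2\}$. As $|\omega_j\omega_l|<1$, dominated convergence gives
\begin{equation}\label{second}
\limsup\E_0[\tilde L_n^2]\le\prod_{j,l}(1-\omega_j\omega_l)^{-1/2}e^{-\omega_j\omega_l/2}=e^{\sigma^2}.
\end{equation}

Let $f_J(t):=\min(e^{\sigma t-\sigma^2/2},J)$, and let $N$ be standard normal. By rotation invariance, $\E_0[\tilde L_nf_J(T_n)]$ is the mean of $f_J(T_n)$ under $P^G_{h,\Theta}$. Lemma~\ref{lemBG} and $\psi\ge0$ give $\liminf D_\omega(P^G_{h,\Theta})\ge\sigma$. Since $f_J$ is bounded and non-decreasing, Theorem~\ref{thuniv}(ii) shows that the lower limit of this mean is at least $\E[f_J(N+\sigma)]$. Together with \eqref{second} and Theorem~\ref{thuniv}(i),
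\[
\limsup\E_0\big[(\tilde L_n-f_J(T_n))^2\big]\le e^{\sigma^2}-2\E[f_J(N+\sigma)]+\E[f_J(N)^2].
\]
The right-hand side tends to zero as $J\to\infty$. This proves the expansion for $\tilde L_n$. By Jensen's inequality, the same bound holds for $\E_0[\tilde L_n\mid X_1,\dots,X_n]$, which is the averaged angular Gaussian likelihood ratio. By Lemma~\ref{lemBG}, the latter differs from $L_n$ by $o(1)$ in $L^1$.
\end{pf}

\begin{pf}{Theorem~\ref{thmain}}
(i) For $P\in\mathcal P_n(\omega)$, the properties of $\psi$ give
\[
D_\omega(P)\ge\frac1{2\sigma_\omega}\sum_{j,l}\psi(\omega_j\omega_l)=\sigma_\omega .
\]
By Theorem~\ref{thuniv}, $\phi_\omega$ has asymptotic size $\alpha$ and smallest power at least $\Phi(\sigma_\omega-z_\alpha)-o(1)$.

Conversely, let $\tilde\omega:=(1+\delta)\omega$ with $\delta>0$ small. By Lemma~\ref{lemBG}, the distributions $P^B_{r\tilde\omega,\Theta}$ belong to $\mathcal P_n(\omega)$ for large $n$. By Theorem~\ref{thLAN}, the Neyman--Pearson lemma and Le Cam's third lemma, the best average power against them tends to $\Phi(\sigma_{\tilde\omega}-z_\alpha)$. This bounds $\limsup\beta_n(\omega)$. Let $\delta\to0$.

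(ii) If $|\omega_j|\ge1$, then $\mathcal P_n(\omega)\subset\mathcal P_n(w)$ for every scalar $w\in(-1,1)$ with the sign of $\omega_j$. Apply (i), and note that $\sigma_w\to\infty$ as $|w|\to1$.
\end{pf}

\begin{pf}{Theorem~\ref{thprop}}
(i) The statements on $\phi_\omega$ and $\phi_a$ follow from Theorem~\ref{thuniv}(ii). For optimality, let $\omega<w<1$ and $h:=w\sqrt\gamma$. By Lemma~\ref{lemBG}, $P^G_{h,\theta}\in\mathcal P_n(\omega)$ for large $n$. In the notation of the proof of that lemma, $\|X-U\|\le C|\theta'U|$, so concentration of measure for $U$ gives \eqref{L}.

A sample from $P^G_{h,\theta}$ is a function of $G/\|G\|_F$, where $G$ has $n$ independent rows with law $\mathcal N(0,I+h\theta\theta')$. The likelihood ratio of $G/\|G\|_F$, averaged over $\theta$, depends only on the eigenvalues of $G'G/\tr(G'G)$. \citet[Theorem 7 and Section 5]{OMH13} prove that, for $0<h<\sqrt\gamma$, the best limiting power of level-$\alpha$ tests based on these eigenvalues is $\Phi(\{\psi(h^2/\gamma)/2\}^{1/2}-z_\alpha)$. This equals $\Phi(\sigma_w-z_\alpha)$. Let $w\downarrow\omega$.

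(ii) Let $\delta:=\omega r/(p-1)$, so that $n\delta\to\mu$. Let $P_\theta$ put mass $\delta/2$ on each of $\pm\theta$ and spread the remaining mass uniformly. Then $P_\theta\in\mathcal P_n(\omega)$. Draw $\theta$ uniformly. The probability that at most one observation comes from the atoms is
\[
\pi_n:=(1-\delta)^n+n\delta(1-\delta)^{n-1}\to(1+\mu)e^{-\mu}.
\]
Given this event, the sample is exactly uniform. Hence $1-\beta_n(\omega)\ge(1-\alpha)\pi_n$.
\end{pf}

\begin{pf}{Theorem~\ref{thpoisson}}
Let $\delta:=\omega_nr/(p-1)$. Again $n\delta\to\mu$, and the previous argument gives $1-\beta_n(\omega_n)\ge(1-\alpha)\pi_n$.

Under uniformity, Gram--Schmidt orthogonalization writes $\det(X_i'X_j)$ as a product of independent ${\rm Beta}((p-i)/2,i/2)$ variables, $i=1,\dots,n-1$. Hence $\E[V_n]=1$ and
\[
\E[V_n^2]=\prod_{i=1}^{n-1}\Big(1+\frac{2i}{(p-i)(p+2)}\Big)=1+O(n^2/p^2).
\]
By Chebyshev's inequality, the size of the test tends to $\alpha$.

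Now let $P\in\mathcal P_n(\omega_n)$, and let $\lambda$ be the vector of eigenvalues of $\E_P[XX']$. The Cauchy--Binet formula, applied in an eigenbasis, gives the classical identity $\E_P[\det(X_i'X_j)]=n!\,e_n(\lambda)$, where $e_n$ is the $n$th elementary symmetric polynomial. Put $x:=(1-\delta)/p$. The entries of $\lambda$ sum to one and the largest is at least $x+\delta$, so $\lambda$ majorizes $(x+\delta,x,\dots,x)$. Since $e_n$ is Schur-concave on non-negative vectors,
\[
\E_P[V_n]\le\frac{\binom pn x^n+\delta\binom{p-1}{n-1}x^{n-1}}{\binom pn p^{-n}}=\pi_n .
\]
As $V_n\ge0$, Markov's inequality bounds the acceptance probability by $(1-\alpha)\pi_n/(1-\sqrt{n/p})$, uniformly in $P$.
\end{pf}

\end{document}
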